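# A Short Proof that Event Lotteries Are Optimal Forecasting Competitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit forecasting competitions that award one prize and must elicit truthful reports. Witkowski, Freeman, Wortman Vaughan, Pennock, and Krause proved that, with two forecasters and one event, no smooth, anonymous, incentive-compatible, and rank-accurate mechanism picks the better forecaster more often than their ELF mechanism. Their proof uses eight lemmas, one of them an imported characterization of wagering mechanisms. We give a self-contained proof in under a page. Rank accuracy makes a forecaster's lead in winning probability a multiple of her lead in score, and the quotient rule shows that truthfulness forces the multiplier to be locally constant. The proof needs neither smoothness nor anonymity, and it extends to any number of forecasters and events. We also give brief proofs of their impossibility result for unbounded scores and of their guarantees for independent events.

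## 1. Introduction

Since Brier (1950), proper scoring rules have served two purposes: they reward honest probability forecasts, and they measure how good those forecasts are. In a tournament the two purposes conflict. A forecaster who is paid only for finishing first can gain by exaggerating (Lichtendahl and Winkler 2007).

Witkowski et al. (2021) resolve the conflict with a lottery. Their mechanism, ELF, turns the competitive scores of Kilgour and Gerchak (2004) into winning probabilities. Because a lottery sometimes rewards the worse forecaster, one would like to know whether a less noisy mechanism could do the same job. Their main technical result (Theorem 4 there) says that, for two forecasters and one event, none can.

The original proof converts the competition into a wagering mechanism and applies a characterization due to Lambert et al. (2008), which represents the mechanism by a second scoring rule. It then puts both rules into a canonical form and shows, by a case analysis of their convex functions, that rules which order forecasts identically are affinely equivalent. We know of no other proof in the literature.

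In this paper, we use the hypotheses in the opposite order. Starting from accuracy reduces the mechanism to one unknown multiplier for each pair of reports. Truthfulness then says that this multiplier has derivative zero. No characterization theorem, second scoring rule, or canonical form is needed.

The derivative computation rests on a classical fact: the expected score of a report is a tangent line to the truthful expected score (McCarthy 1956, Savage 1971). This is an instance of the envelope theorem (Milgrom and Segal 2002), and we prove the case we use. The closest precedent for our Lemma 1 is the affine-equivalence lemma of Witkowski et al. just mentioned.

Later work has concentrated on their second mechanism, I-ELF. Frongillo et al. (2021) determine how the number of events it needs grows with the number of forecasters. Komiyama et al. (2025) adapt it to online learning and give a more explicit proof of its incentive compatibility. Our treatment of I-ELF borrows their device of first drawing a random candidate for each event.

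## 2. Model

There are $n\ge2$ forecasters and $m\ge1$ binary events with outcome vector $X\in\{0,1\}^m$. Forecaster $i$ reports $y_i\in[0,1]^m$. A *mechanism* $M$ selects one forecaster, possibly at random, from the reports and outcomes. We write $P_i(y_1,\dots,y_n,\theta)$ for the probability that it selects $i$ when $X$ has distribution $\theta$. This probability is linear in $\theta$. When $m=1$, we identify $\theta$ with $\Pr(X=1)$.

A scoring rule assigns a score $R(y,x)\in\mathbb R\cup\{-\infty\}$ to a report $y\in[0,1]$ and an outcome $x\in\{0,1\}$. Put
$$R(y,\theta)=\theta R(y,1)+(1-\theta)R(y,0),$$
with $0\cdot(-\infty)=0$. All scoring rules in this paper are *strictly proper*: $R(p,p)>R(y,p)$ whenever $y\ne p$. With several events, the *accuracy* $R(y_i,\theta)$ is the average of the $m$ expected scores.

**Definition 1.** $M$ is *strictly incentive compatible* if, under every joint belief about $X$ and the others' reports, a forecaster uniquely maximizes her selection probability by reporting $\mathbf E[X]$. It is *strictly incentive compatible under belief independence* if this holds for beliefs under which the pairs (outcome of event $k$, others' reports on event $k$) are independent across $k$.

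Our upper bounds use only the following consequence of either notion.

**Definition 2.** $M$ is *weakly truthful* if reporting $\mathbf E[X]$ maximizes a forecaster's selection probability, not necessarily uniquely, whenever the others' reports are fixed and the events are independent.

**Definition 3.** $M$ is *rank accurate* with respect to $R$ if, for all reports, all $\theta$, and all $i,j$,
$$P_i>P_j\iff R(y_i,\theta)>R(y_j,\theta).$$

## 3. Accuracy of Incentive-Compatible Competitions

For a rule $R$ with values in $[0,1]$, the lottery for event $k$ selects forecaster $i$ with probability
$$f_{i,k}=\frac1n+\frac1n\Big(R(y_{i,k},x_k)-\frac1{n-1}\sum_{j\ne i}R(y_{j,k},x_k)\Big).$$
ELF runs this lottery on one uniformly chosen event. It is strictly incentive compatible because a forecaster's report enters her selection probability only through her own proper score.

Every real-valued strictly proper rule satisfies
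$$R(1-x,x)\le R(y,x)\le R(x,x).\tag{1}$$
The upper bound is properness at belief $x$. For the lower bound with $x=1$ and $y>0$, properness at belief $y$ gives $y[R(y,1)-R(0,1)]>(1-y)[R(0,0)-R(y,0)]\ge0$. The case $x=0$ is symmetric.

For bounded $R$, define
$$r=\max\{R(0,0)-R(1,0),\;R(1,1)-R(0,1)\}.$$
By (1), the *normalized* rule $\tilde R(y,x)=1+(R(y,x)-R(x,x))/r$ takes values in $[0,1]$. Write $R_i=R(y_i,\theta)$ and $\bar R=\frac1n\sum_jR_j$. Then ELF with $\tilde R$ selects $i$ with probability
$$\frac1n+\frac{R_i-\bar R}{(n-1)r}.\tag{2}$$
In particular, it is rank accurate.

### 3.1. Optimality of ELF

**Theorem 1.** *Let $n=2$ and $m=1$, and let $R$ be bounded. Suppose that $M$ is weakly truthful and rank accurate with respect to $R$. Whenever $R(y_1,\theta)>R(y_2,\theta)$,*
$$P_1(y_1,y_2,\theta)\le\frac12+\frac{R(y_1,\theta)-R(y_2,\theta)}{2r}.$$
*The right-hand side is the probability that ELF with $\tilde R$ selects forecaster 1.*

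Consequently, a rank-accurate mechanism that exceeds ELF on even one such instance is not strictly incentive compatible. This is Theorem 4 of Witkowski et al., with their smoothness and anonymity assumptions removed.

For intuition, plot forecaster 1's lead in winning probability and her lead in score against $\theta$. The two lines cross zero at the same point, so they are proportional. Truthfulness allows us to slide the two reports apart, to 0 and 1, without changing the ratio. There the lead in score reaches $r$ in absolute value, while a lead in probability cannot exceed 1. Appendix A contains the full proof.

The same two lines explain why unbounded scores cannot be used. The next result strengthens Theorem 5 of Witkowski et al., which also assumes smoothness, anonymity, and incentive compatibility.

**Theorem 2.** *If $R$ is unbounded, then no mechanism is rank accurate with respect to $R$.*

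### 3.2. Many Independent Events

I-ELF runs the lotteries $f_{\cdot,k}$ independently for all events and gives one point to the winner of each. It selects a forecaster with the most points, breaking ties uniformly. Its scoring rule takes values in $[0,1]$, and in $[0,1)$ if $m\ge2$. The following are Theorems 6 and 7 of Witkowski et al. Their proofs do not depend on Section 3.1.

**Theorem 3.** *I-ELF is strictly incentive compatible under belief independence.*

**Theorem 4.** *Suppose that the events are independent and that $R_i\ge R_j+\Delta$ for all $j\ne i$, where $\Delta>0$. Then I-ELF selects $i$ with probability at least*
$$1-(n-1)\exp\Big(-\frac{m\Delta^2}{2(n-1)^2}\Big).$$
*In particular, I-ELF is limit accurate: for fixed $n$ and $\Delta$, this probability tends to 1 uniformly as $m\to\infty$.*

The idea behind Theorem 3 is that a forecaster's report controls only the biases of some independent coins, and honesty maximizes each bias. For Theorem 4 we condense the original concentration argument.

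## 4. Discussion

Witkowski et al. establish optimality only for two forecasters and one event. Our argument also covers every other case, where it determines the mechanism up to one constant.

**Theorem 5.** *Let $(n,m)\ne(2,1)$ and let $R$ be bounded. Suppose that $M$ is weakly truthful and rank accurate with respect to $R$. Then, for some $\alpha\in(0,1]$, $M$ has the same selection probabilities as running ELF with $\tilde R$ with probability $\alpha$ and choosing a forecaster uniformly otherwise.*

Thus ELF is optimal for all $n$ and $m$. Moreover, ELF never selects a forecaster with probability above $2/n$, so neither does any other mechanism in this class. For $n\ge3$, a truthful mechanism can therefore be limit accurate only by giving up rank accuracy for some distribution $\theta$.

## 5. Conclusion

The optimality of ELF has a short explanation. Rank accuracy makes differences in winning probability proportional to differences in score, and truthfulness prevents the ratio from varying locally with the reports. ELF uses the largest ratio that keeps all probabilities nonnegative.

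## Appendix A. Proof of Theorem 1

The only outside facts we use are that a Lipschitz function on an interval is differentiable almost everywhere, and that it is constant if its derivative vanishes almost everywhere.

**Lemma 1.** *Let $(a_y)$ and $(d_y)$, indexed by $y\in[0,1]$, be uniformly bounded families of affine functions on $[0,1]$. Suppose that, for every $p$, both $a_y(p)$ and $d_y(p)$ are maximized at $y=p$. If $a_y=\lambda(y)d_y$ and $d_y(y)>0$ for all $y$ in an interval $I$, then $\lambda$ is constant on $I$.*

*Proof.* The functions
$$V(p)=a_p(p)=\max_y a_y(p),\qquad G(p)=d_p(p)=\max_y d_y(p)$$
are maxima of lines with bounded slopes, so they are Lipschitz. At almost every interior point $p$ of $I$, both are differentiable. At such a point $V-a_p$ and $G-d_p$ attain their minima, so $V'(p)$ and $G'(p)$ are the slopes of $a_p$ and $d_p$. Therefore
$$V(p)=\lambda(p)G(p)\quad\text{and}\quad V'(p)=\lambda(p)G'(p),$$
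and the quotient rule gives $(V/G)'(p)=0$. Since $G>0$ on $I$, the function $\lambda=V/G$ is Lipschitz on each compact subinterval of $I$. Hence it is constant. ∎

*Proof of Theorem 1.* For reports $y$ and $z$ of forecasters 1 and 2, define
$$A(y,z,\theta)=P_1(y,z,\theta)-P_2(y,z,\theta),\qquad D(y,z,\theta)=R(y,\theta)-R(z,\theta).$$
Both functions are bounded and affine in $\theta$.

**Part 1: Accuracy.** By rank accuracy, $A$ and $D$ always have the same sign. If $y\ne z$, then $D$ is positive at $\theta=y$ and negative at $\theta=z$. It therefore has a zero, which $A$ shares. Hence
$$A(y,z,\cdot)=\lambda(y,z)\,D(y,z,\cdot)\qquad\text{for some }\lambda(y,z)>0.$$

**Part 2: Incentives.** Fix $z$, and take $a_y=A(y,z,\cdot)$ and $d_y=D(y,z,\cdot)$. Since $A=2P_1-1$, weak truthfulness says that $a_y(p)$ is maximized at $y=p$. Strict properness gives the same for $d_y(p)$, and also gives $d_y(y)>0$ for $y\ne z$. By Lemma 1, $\lambda(\cdot,z)$ is constant on $[0,z)$ and on $(z,1]$.

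The same argument for forecaster 2, with $-A$ and $-D$, shows that $\lambda(y,\cdot)$ is constant on $[0,y)$ and on $(y,1]$. Thus
$$\lambda(y,z)=\lambda(1,z)=\lambda(1,0)\ \text{ if }y>z,\qquad \lambda(y,z)=\lambda(0,z)=\lambda(0,1)\ \text{ if }y<z.$$

**Part 3: The bound.** At each of the report pairs $(1,0)$ and $(0,1)$, we have $|D|=r$ for $\theta=0$ or for $\theta=1$. Since $|A|\le1$, it follows that $\lambda\le1/r$ at these two pairs, and hence at all pairs. So whenever $D>0$,
$$P_1=\frac{1+\lambda D}{2}\le\frac12+\frac{D}{2r}.\qquad∎$$

## Appendix B. Proof of Theorem 2

Strict properness makes $R(p,p)$ finite for every $p$, so the only scores that can be infinite are $R(0,1)$ and $R(1,0)$. If both were finite, (1) would make $R$ bounded. By symmetry, assume that $R(0,1)=-\infty$.

On every event, let forecaster 1 report $1/2$ and forecaster 2 report $0$. Fix any remaining reports. Let all outcomes equal 1 with probability $t$, and let all equal 0 otherwise. Forecaster 2 is more accurate than forecaster 1 at $t=0$, and less accurate at every $t>0$. Rank accuracy would make the affine function $t\mapsto P_1-P_2$ negative at $0$ and positive on $(0,1]$, which is impossible. ∎

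## Appendix C. Proof of Theorem 3

For $m=1$, the mechanism is ELF. Let $m\ge2$.

Implement lottery $k$ by drawing a uniformly random ordered pair $(C_k,L_k)$ of distinct forecasters. The candidate $C_k$ receives the point with probability $R(y_{C_k,k},x_k)$, and otherwise $L_k$ receives it. Forecaster $i$ then gets the point with probability
$$\frac1nR(y_{i,k},x_k)+\frac1{n(n-1)}\sum_{j\ne i}\big(1-R(y_{j,k},x_k)\big)=f_{i,k},$$
as required.

Fix a forecaster $i$ and a belief-independent belief with $\mathbf E[X]=p$. Condition on all the pairs and on the winners of all events with $C_k\ne i$. The distribution of these data does not depend on her report. By belief independence, the remaining events are independent coin flips, and she wins flip $k$ with probability $R(y_{i,k},p_k)$. Taking a point from a rival never lowers her chance of being selected. That chance is therefore nondecreasing in each bias, and the truthful report maximizes all biases simultaneously.

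For strictness, suppose that $y_{i,k}\ne p_k$, and fix $j\ne i$. With positive probability, every pair equals $(i,j)$. In that case the selection is a majority vote of $m$ coins, with a fair tie-break. The truthful biases lie in $(0,1)$, because $R$ is strictly proper with values in $[0,1)$. So, with positive probability, she wins exactly $\lfloor m/2\rfloor$ of the flips other than $k$, and flip $k$ then changes her chance of selection. Misreporting on event $k$ alone thus strictly lowers that chance, and further misreports cannot raise it. ∎

## Appendix D. Proof of Theorem 4

We use the following form of the inequality of Hoeffding (1963). If $S$ is a sum of $m$ independent variables in $[-1,1]$ and $\mathbf E[S]=\mu>0$, then $\Pr(S\le0)\le e^{-\mu^2/(2m)}$.

The lead in points of $i$ over $j$ is such a sum, with mean $m(R_i-R_j)/(n-1)\ge m\Delta/(n-1)$. A union bound over $j\ne i$ gives the result. ∎

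## Appendix E. Proof of Theorem 5

Call a profile of reports *divided* if its reports are not all equal. At an undivided profile, rank accuracy gives $P_i=1/n$ for all $i$, as claimed.

**Part 1: Accuracy.** Fix a divided profile, and regard $A_{ij}=P_i-P_j$ and $D_{ij}=R_i-R_j$ as linear functions of $\theta$. They have the same sign everywhere.

If $y_i\ne y_j$, strict properness implies that $D_{ij}$ takes both signs on outcome vectors. On the segment joining any two outcome vectors of opposite sign, $A_{ij}$ and $D_{ij}$ share a zero, so their ratio is the same at both ends. Hence $A_{ij}=\lambda_{ij}D_{ij}$ for some $\lambda_{ij}=\lambda_{ji}>0$. Equal reports have equal selection probabilities, so within the profile $\lambda_{ij}$ depends only on the two reports.

Suppose that $y_i,y_j,y_l$ are distinct. Each of the functions $R_i,R_j,R_l$ is strictly the largest at some $\theta$, so none is a convex combination of the other two. Thus $D_{ij}$ and $D_{jl}$ are linearly independent. The identity $A_{ij}+A_{jl}=A_{il}$ then gives $\lambda_{ij}=\lambda_{jl}=\lambda_{il}$.

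It follows that one multiplier $\lambda>0$ serves all pairs in the profile. Averaging over $j$ yields
$$P_i-\frac1n=\lambda\,(R_i-\bar R).\tag{3}$$

**Part 2: Incentives.** Move one report $y_i$ along a line segment $y(s)$, $s\in[0,1]$, on which the profile stays divided. Let $a_s(t)$ and $d_s(t)$ be the values of $P_i-1/n$ and $R_i-\bar R$ when $i$ reports $y(s)$ and the events are independent with marginals $y(t)$.

The function $d_s$ is affine in $t$, and so is $a_s$ by (3). Both are maximized at $s=t$, by properness and weak truthfulness respectively. Also $d_t(t)>0$, since some other report differs from $y(t)$. By Lemma 1, $\lambda$ is constant along the segment.

Changing one report at a time shows that $\lambda$ is constant on every box of divided profiles, and hence locally constant. The undivided profiles lie in a subspace of codimension $(n-1)m\ge2$, so the divided profiles form a connected subset of the cube. Therefore $\lambda$ is constant.

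**Part 3: The bound.** Choose $x\in\{0,1\}$ with $R(x,x)-R(1-x,x)=r$, and let every outcome equal $x$. On every event, let forecaster 1 report $1-x$ and let all others report $x$. Then (3) gives
$$0\le P_1=\frac{1-\lambda(n-1)r}{n}.$$
So $\alpha=\lambda(n-1)r$ lies in $(0,1]$, and comparing (3) with (2) completes the proof. ∎
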